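\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\df}{def}

\title{An exact density bound for $k$-critical graphs of at most quadratic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the minimum number of edges in a $k$-critical graph on $n=b(k-1)+1-u$ vertices is exactly $b\left(\binom k2-1\right)+1-\binom{u+1}2$, provided that $b\ge2$, $0\le u\le \eps(k-1)$ and $n\le \eps(k-1)^2$, where $\eps>0$ is an absolute constant. This is the value predicted by Ore's conjecture of 1967. For large $k$ it settles $\Omega(k^2)$ orders $n$, whereas the results of Gallai, Kostochka and Stiebitz, and Kostochka and Yancey settle $O(k)$ orders in the same range. The main ingredient is a sharp lower bound on the number of edges in a minimal uncolourable mixed hypergraph.
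\end{abstract}
\maketitle

\section{Introduction}

A graph is \emph{$k$-critical} if it has no proper colouring with $k-1$ colours, while each of its proper subgraphs has one. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. For $k\ge4$, let $f_k(n)$ be the least number of edges in a $k$-critical graph on $n$ vertices. Dirac \cite{Dirac57} asked for the value of $f_k(n)$ in 1957; see also \cite[Problem 5.3]{JT}. Gallai answered the question for small $n$.

\begin{thm}[Gallai, \cite{Gallai}]\label{gallai}
If $k+2\le n\le 2k-1$, then $f_k(n)=\frac12\big((k-1)n+(n-k)(2k-n)\big)-1$.
\end{thm}

Kostochka and Stiebitz \cite{KS} added the next value, $f_k(2k)=k^2-3$. For larger $n$, Haj\'os' construction gives
\begin{equation}\label{hajos}
f_k(n+k-1)\le f_k(n)+\binom k2-1,
\end{equation}
and Ore \cite{Ore} conjectured that equality always holds. In view of the values just quoted, his conjecture is equivalent to the following formula.

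\begin{conj}[Ore, \cite{Ore}]\label{ore}
Let $k\ge4$ and $n\ge k+2$, and write $n=b(k-1)+1-u$ with $0\le u\le k-2$. Then
\[f_k(n)=b\left(\binom k2-1\right)+1-\binom{u+1}2.\]
\end{conj}

The right-hand side is the sum of a linear function of $n$ and a periodic term, which is about $u(k-1-u)/2$. The linear function was established by Kostochka and Yancey.

\begin{thm}[Kostochka \& Yancey, \cite{KY}]\label{ky}
Every $k$-critical graph $G$ with $k\ge4$ satisfies
\[e(G)\ge\frac{(k+1)(k-2)v(G)-k(k-3)}{2(k-1)}.\]
\end{thm}

This proves Conjecture \ref{ore} when $u=0$, and also when $k=4$. By characterizing the graphs that attain the bound, Kostochka and Yancey \cite{KYB} gained one more edge for all other graphs. That settles $k=5$ and three further residue classes with $k\in\{6,7\}$. Liu and Postle \cite{LP} and Moore and Smith-Roberge \cite{MS} improved the additive constant for $4$-critical graphs of girth five and for triangle-free $4$-critical graphs, respectively.

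All of these refinements gain a bounded number of edges. The periodic term, on the other hand, can be of order $k^2$. As far as we know, for $k\ge8$ no value of $f_k(n)$ with $n>2k$ and $u\ne0$ has been determined. We determine it on a positive proportion of the residue classes, for all $n$ up to a quadratic bound. Throughout, $\eps=10^{-6}$.

\begin{thm}\label{main}
Let $n=b(k-1)+1-u$, where $b\ge2$, $0\le u\le\eps(k-1)$ and $n\le\eps(k-1)^2$. Then
\[f_k(n)=b\left(\binom k2-1\right)+1-\binom{u+1}2.\]
\end{thm}

The theorem has content only for large $k$, and we have not tried to optimize $\eps$. It falls short of the full conjecture in two ways: it does not give the exact value for the other residues, and it says nothing about $n>\eps(k-1)^2$.

The term $\binom{u+1}2$ is explained by a second result, in which the number of colours plays no role. A colouring with $k-1$ colours repeats a colour on every set of $k$ vertices. We keep only constraints of this kind. A set is \emph{rainbow} if its vertices receive distinct colours.

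\begin{definition}
A \emph{system} $\cS=(\Gamma,\cK)$ consists of a graph $\Gamma$ and a family $\cK$ of subsets of $V(\Gamma)$, each of size at least two. A \emph{colouring} of $\cS$ is a proper colouring of $\Gamma$, with any number of colours, in which no set of $\cK$ is rainbow. The system is \emph{critical} if it has no colouring, every vertex lies in some set, and removing any one set leaves a system that has a colouring. We put
\[\nu(\cS):=\sum_{A\in\cK}(|A|-1)-v(\Gamma)+1.\]
\end{definition}

Systems are the mixed hypergraphs in the sense of Voloshin whose ordinary edges have size two; see \cite{TV}.

\begin{thm}\label{systems}
Every critical system $\cS=(\Gamma,\cK)$ satisfies
\[e(\Gamma)\ge\sum_{A\in\cK}\left(\binom{|A|}2-1\right)+1-\binom{\nu(\cS)+1}2.\]
\end{thm}

The bound is attained for every value of $\nu$, as the two-set systems at the end of Section \ref{systemsection} show. When $\nu=0$ it is a form of Tarsi's lemma on minimally unsatisfiable formulas \cite{AL,Kullmann}, with the sets as variables and the edges as clauses. When $\cK$ consists of $b$ sets of size $k$ on $b(k-1)+1-u$ vertices, it is exactly Ore's formula.

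To pass from graphs to systems we use the potential method of \cite{KY}. The induction needs a bound for every residue, so we prove more than Theorem \ref{main}. From now on $q:=k-1\ge1/\eps$, and we set
\[\tau:=q+1-\frac2q,\qquad \mu:=1-\frac2q,\qquad u_0:=\lfloor\eps q\rfloor,\qquad \gamma(x):=x\left(q-x-\frac2q\right).\]

\begin{definition}
The \emph{cost} of a graph $H$ is $c(H):=2(e(H)-1)-\tau(v(H)-1)$. The integers $b(H)$ and $u(H)$ are defined by $v(H)=b(H)q+1-u(H)$ and $0\le u(H)<q$.
\end{definition}

Theorem \ref{ky} says that $k$-critical graphs have non-negative cost, and Ore's formula corresponds to cost $\gamma(u(H))$. Let $\varphi$ be the continuous function of period $q$ given by
\[\varphi(x):=\begin{cases}\gamma(x)&\text{if }0\le x\le u_0,\\ \gamma(u_0)+\mu(x-u_0)&\text{if }u_0\le x\le q/2,\\ \lambda(q-x)&\text{if }q/2\le x\le q,\end{cases}\]
where $\lambda$ is determined by continuity.

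\begin{thm}\label{technical}
Every $k$-critical graph $G$ with $v(G)\le\eps q^2$ satisfies $c(G)\ge\varphi(u(G))$.
\end{thm}

Since $\varphi(u)=\gamma(u)$ for $u\le u_0$, this gives the lower bound in Theorem \ref{main}. The upper bound follows from Theorem \ref{gallai}, which is the case $b=2$, and from \eqref{hajos}.

We now outline the proof of Theorem \ref{technical}. Apart from a few vertices of high degree, a minimum counterexample $G$ splits into cliques of size close to $q$. A discharging argument then shows that $u(G)\le q/4$. For these residues, identifying two non-adjacent vertices with many common neighbours proves the bound, unless $G$ decomposes into graphs that nearly attain Theorem \ref{ky}. In that case every one of the cliques contains many vertices of degree $q$. The closed neighbourhoods of such vertices, one from each clique, form a critical system, and Theorem \ref{systems} finishes the proof.

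Several tools are borrowed. The quotient construction, the gap lemma with its added edges, and the replacement of a vertex by a twin come from \cite{KY}; our Lemma \ref{extension} is a version of the Potential-Extension Lemma of \cite{LP,MS}. The partition into large cliques is in the spirit of Reed \cite{Reed}. The recolouring in Lemma \ref{abz} is adapted from the bound of Aharoni, Berger and Ziv \cite{ABZ} on the strong chromatic number. It uses the following theorem.

\begin{thm}[Haxell, \cite{Haxell}]\label{haxell}
If the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.
\end{thm}

In Section \ref{systemsection} we prove Theorem \ref{systems}; the later sections use only its statement. Section \ref{potentialsection} sets up the potential method. Section \ref{minsection} describes the structure of a minimum counterexample, and Section \ref{dischargingsection} contains the discharging and the end of the proof.

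\section{Edges in critical systems}\label{systemsection}

Let $\cS=(\Gamma,\cK)$ be a system. Its \emph{size} is $\sum_{A\in\cK}|A|$, and its \emph{surplus} is
\[s(\cS):=e(\Gamma)-\sum_{A\in\cK}\left(\binom{|A|}2-1\right)-1.\]
Theorem \ref{systems} thus asserts that $s(\cS)\ge-\binom{\nu(\cS)+1}2$ when $\cS$ is critical. Let $I(\cS)$ be the bipartite incidence graph between vertices and sets. If it has $\kappa$ components, then $\nu(\cS)$ is its cyclomatic number minus $\kappa-1$.

A \emph{part} of $\cS$ consists of a non-empty induced subgraph of $\Gamma$ and some of the sets contained in it. It is \emph{proper} if it omits at least one set. Every uncolourable system has a critical part. If $\cS$ is critical, then its proper parts are colourable. Moreover $I(\cS)$ is connected, because its components could otherwise be coloured with disjoint palettes. Hence $\nu(\cS)\ge0$, with equality exactly when $I(\cS)$ is a tree. We will often use that $\binom{x+1}2+\binom{y+1}2=\binom{x+y+1}2-xy$.

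\begin{definition}
Let $P$ be a proper part of a critical system $\cS$, and fix a colouring of $P$. Identify each colour class to a single \emph{class vertex}, make the class vertices pairwise adjacent, and discard every set that contains two vertices of one class. The resulting system is uncolourable, as a colouring would pull back to $\cS$. Any critical part $E$ of it is an \emph{ear} of $P$. We write $P+E$ for the part of $\cS$ obtained by adding to $P$ the sets of $E$ and their vertices.
\end{definition}

Let $j$ be the number of class vertices in $E$. Then $j\ge1$, since $\cS$ is its own only critical part. Counting vertices and edges gives
\begin{equation}\label{earcount}
\nu(P+E)=\nu(P)+\nu(E)+j-1,\qquad s(P+E)\ge s(P)+s(E)+1-\binom j2.
\end{equation}
The size of $E$ is at most the size of $\cS$ minus the size of $P$.

\begin{lemma}\label{ears}
Let $P$ be a proper part of a critical system $\cS$. Suppose that Theorem \ref{systems} holds for all systems of size at most the size of $\cS$ minus the size of $P$. Then $\nu(P)\le\nu(\cS)$ and
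\[s(\cS)\ge s(P)+1-\binom{\nu(\cS)-\nu(P)+1}2.\]
\end{lemma}

\begin{proof}
Add ears until $\cS$ is reached. By \eqref{earcount}, each ear raises $\nu$ by some $\delta\ge0$ and changes the surplus by at least $1-\binom{\nu(E)+1}2-\binom j2\ge1-\binom{\delta+1}2$. Now sum over the ears.
\end{proof}

Suppose that $I(\cS)$ is a tree. An edge $yz$ of $\Gamma$ is \emph{redundant} if the path from $y$ to $z$ in $I(\cS)$ contains a pair of vertices, other than $\{y,z\}$, that are adjacent in $\Gamma$.

\begin{lemma}\label{redundant}
If $\cS$ is critical and $I(\cS)$ is a tree, then deleting all redundant edges leaves a critical system.
\end{lemma}

\begin{proof}
Suppose the new system has a colouring. Choose a monochromatic pair in each set, and refine the colouring so that its classes are the components of the graph of chosen pairs. If two vertices now share a colour, so do all vertices on the path between them in $I(\cS)$. A monochromatic edge of $\Gamma$ with shortest path would therefore not be redundant. So there is no monochromatic edge, and we have coloured $\cS$, a contradiction.
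\end{proof}

\begin{proof}[Proof of Theorem \ref{systems}]
Let $\cS=(\Gamma,\cK)$ be a counterexample of minimum size, and put $u=\nu(\cS)$. Every set contains two non-adjacent vertices, since otherwise it is the only set and $s(\cS)=0$.

\begin{claim}\label{nocut}
The family $\cK$ cannot be split into two non-empty families whose unions $V_1$ and $V_2$ share exactly one vertex.
\end{claim}

\begin{proof}
Suppose $V_1\cap V_2=\{v\}$. Call an edge between $V_1-v$ and $V_2-v$ a cross edge. Among all counterexamples with the family $\cK$, take one with fewest cross edges. There is at least one cross edge $yy'$, say with $y\in V_1$, as otherwise colourings of the two sides could be combined.

Delete $yy'$, and add $yv$ if it is absent. The new system is still uncolourable. Indeed, given a colouring of it, rename colours so that $V_1$ and $V_2$ share only the colour of $v$. As $y$ does not have that colour, we obtain a colouring of $\cS$.

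Take a critical part $\cS'$ of the new system. It cannot contain every set, since it would be a counterexample with fewer cross edges. So $\cS'$ satisfies the theorem. The part $P$ of $\cS$ with the same vertices and sets has $\nu(P)=\nu(\cS')\ge0$ and $s(P)\ge s(\cS')-1$. Lemma \ref{ears} now gives $s(\cS)\ge-\binom{u+1}2$, a contradiction.
\end{proof}

Fix any set $A$ and any non-adjacent $y,z\in A$. Identify $y$ with $z$, discard the sets containing both, and let $E_0$ be a critical part of the result. As $E_0$ omits $A$, it contains the identified vertex. Let $F$ be the part of $\cS$ formed by the sets of $E_0$, their vertices, and $y$ and $z$. Then $\nu(F)=\nu(E_0)-1$ and $s(F)\ge s(E_0)$, and every colouring of $F$ gives $y$ and $z$ different colours. In a sequence of ears leading from $F$ to $\cS$, call the ear containing $A$ the \emph{main} ear.

\begin{claim}\label{stuck}
We have $u\ge1$ and $\nu(E_0)=0$. In any sequence of ears from $F$ to $\cS$, every ear has $\nu=0$, the main ear has $u+2$ class vertices, and each other ear has one.
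\end{claim}

\begin{proof}
The main ear contains the classes of $y$ and $z$, so it has $i+2$ class vertices for some $i\ge0$. By \eqref{earcount}, the number $r:=u-i$ is the sum of $\nu(E_0)$, the value of $\nu$ on the main ear, and the values $\nu(E)+j-1$ over the other ears. All of these systems satisfy the theorem, so
\[s(\cS)\ge-\binom{r+1}2+1-\binom{i+2}2=-\binom{u+1}2+i(r-1).\]
Hence $r=0$ and $i=u\ge1$.
\end{proof}

Starting from $F$, add ears not containing $A$ for as long as some colouring of the current part admits one. Let $R=F+E_1+\dots+E_m$ be the result. By Claim \ref{stuck} and \eqref{earcount}, we have $\nu(R)=-1$ and $s(R)\ge s(E_0)+m\ge0$. Every component of $I(R)$ contains $y$ or $z$. So $I(R)$ is a forest with two trees, one containing $y$ and the other containing $z$. Every ear $E$ of $R$ is a main ear, and \eqref{earcount} gives $s(\cS)\ge s(R)+s(E)-\binom{u+1}2-u$. As $s(R)$ and $s(E)$ are non-negative, it follows that
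\begin{equation}\label{lessthanu}
s(R)<u\qquad\text{and}\qquad s(E)<u.
\end{equation}
Let $T$ be the set of vertices of $R$ that lie in a set not belonging to $R$.

\begin{claim}\label{rainbow}
We have $|T|=u+2$, and $T$ is rainbow in every colouring of $R$.
\end{claim}

\begin{proof}
Take any colouring of $R$ and a corresponding ear $E$, and continue with further ears until $\cS$ is reached. A \emph{piece} of an ear is a component of its incidence tree after the class vertices are deleted. If a piece of the last ear were adjacent to only one class vertex, its sets would meet the remaining sets in just one vertex, contrary to Claim \ref{nocut}. So $E$ is the last ear, and each of its pieces is adjacent to at least two class vertices.

Suppose $E$ has more than one piece. Then some class vertex $a$ is adjacent to two pieces, and so the other $u+1$ class vertices do not all lie in one component of $I(E)-a$. At least $u$ pairs of them are separated by $a$, and the edges joining these pairs are redundant. By Lemma \ref{redundant} and the minimality of $\cS$ we get $s(E)\ge u$, contrary to \eqref{lessthanu}.

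Thus $E$ has a single piece, and each class vertex lies in exactly one set of $E$. Hence $T$ is in bijection with the $u+2$ class vertices of $E$.
\end{proof}

\begin{claim}\label{single}
We have $A=T$, and $R$ is obtained from $\cS$ by removing the set $A$ only.
\end{claim}

\begin{proof}
By Claim \ref{rainbow}, adding the set $T$ to $R$ gives an uncolourable system. Let $\cS^\circ$ be a critical part of it. Then $T$ is a set of $\cS^\circ$, and removing this set leaves a part $R_0$ of $R$. The sets outside $R$ have total size at least $|T|$. Since they form a single piece, equality holds only if $A$ is the only such set and $A=T$. So if the claim fails, then $\cS^\circ$ is smaller than $\cS$. We show that this contradicts \eqref{lessthanu}.

Let $\kappa$ be the number of components of the forest $I(R_0)$. Then $\kappa\ge2$, as $y,z\in T$. Also $\nu(\cS^\circ)=u+2-\kappa\ge0$. Applying the theorem to $\cS^\circ$, we obtain
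\[s(R_0)=s(\cS^\circ)+\binom{u+2}2-1\ge\binom{u+2}2-\binom{u+3-\kappa}2-1\ge u+\binom{\kappa-1}2.\]

We now compare $R$ with $R_0$. Root each tree $I(E_l)$, $0\le l\le m$, at its identified vertex or its class vertex. Let $P_l$ be the part of $E_l$ formed by the root together with the other vertices and the sets that belong to $R_0$. Say that $I(P_l)$ has $\kappa_l+1$ components. Then $\nu(P_l)=-\kappa_l$, and Lemma \ref{ears} gives $s(E_l)-s(P_l)\ge-\binom{\kappa_l+1}2$; this is trivial if $P_l=E_l$. The edges of $E_l$ outside $P_l$, taken over all $l$, come from distinct edges of $R$ outside $R_0$. Therefore
\[s(R)-s(R_0)\ge\sum_l\big(s(E_l)-s(P_l)\big)\ge-\sum_l\binom{\kappa_l+1}2.\]

Root the two trees of $I(R)$ at $y$ and $z$. Each component of $I(P_l)$ that avoids the root has a top vertex, whose parent set is not in $R_0$. This vertex has the same parent in $I(R)$, so it is the top of a component of $I(R_0)$ containing neither $y$ nor $z$. Different components have different top vertices, and so $\sum_l\kappa_l\le\kappa-2$. Hence $s(R)\ge s(R_0)-\binom{\kappa-1}2\ge u$, a contradiction.
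\end{proof}

Recall that $A$, $y$ and $z$ were arbitrary. So every set $A$ has $u+2$ vertices, the graph $I(\cS)-A$ is a forest with two trees, and two vertices of $A$ in the same tree are adjacent. Call a vertex \emph{private} if it lies in only one set. As $|\cK|\ge2$, each set has at most one private vertex.

Deleting the private vertices from $I(\cS)$ leaves a connected graph with cyclomatic number $u$ and minimum degree at least two, in which every set has degree at least $u+1$. In this graph the numbers $\deg-2$ sum to $2u-2$. Hence $|\cK|(u-1)\le2(u-1)$, and two cases remain.

\smallskip\noindent\textbf{Case 1: $|\cK|=2$.}
The sets are $D\cup\{w\}$ and $D\cup\{w'\}$, where $D$ is a clique of size $u+1$. Each of $w$ and $w'$ has a non-neighbour in $D$. Giving each of them the colour of such a non-neighbour colours $\cS$, unless their non-neighbours in $D$ are unique and equal and $ww'$ is an edge. So $e(\Gamma)=\binom{u+1}2+2u+1$, that is, $s(\cS)=-\binom{u+1}2$. Thus $\cS$ is not a counterexample.

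\smallskip\noindent\textbf{Case 2: $|\cK|\ge3$ and $u=1$.}
The graph above is a cycle. So the sets are $\{v_{i-1},v_i,w_i\}$, with indices modulo $|\cK|$ and each $w_i$ private, and every $v_{i-1}v_i$ is an edge. Take $A=\{v_0,v_1,w_1\}$. If $m\ge1$, then $s(R)\ge1$. If $m=0$, then $E_0$ contains all the other sets. Its edge $v_0v_1$ is redundant, because the path from $v_1$ to $v_0$ passes through $v_2$. By Lemma \ref{redundant}, $s(R)\ge s(E_0)\ge1$. Both outcomes contradict \eqref{lessthanu}.
\end{proof}

\section{The potential method with a periodic term}\label{potentialsection}

We first collect the properties of $\varphi$ that we need.

\begin{obs}\label{phi}
The function $\varphi$ is concave on $[0,q]$ and vanishes at $0$ and $q$. Hence $\varphi(x+y)\le\varphi(x)+\varphi(y)$ for all $x$ and $y$. We have $\varphi\le\frac32\eps q^2$ and $\lambda\le3\eps q$. The slope of $\varphi$ is at least $-\lambda$ everywhere, at least $\mu$ on $[0,q/2]$, and at most $\mu$ on $[u_0,q]$. For integers $1\le i\le q-1$ we have
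\[\varphi(i)\le\gamma(i),\qquad\gamma(i)\ge q-3,\qquad\varphi(i)+\varphi(-i)\ge q-3.\]
\end{obs}

\begin{lemma}\label{arith}
Let $u$ and $i$ be integers, and put $g_u(i):=\varphi(u-i)+\gamma(i)-2i$.
\begin{enumerate}[(i)]
\item If $1\le u\le q/4$ and $0\le i\le q-2$, then $g_u(i)\ge\varphi(u)$ unless $i=u\le u_0$.
\item If $1\le i\le q-2$, then $g_0(i)\ge q/2$.
\item If $q/4<u<q$ and $1\le i\le q-1$, then $\varphi(u-i)+\gamma(i)\ge\varphi(u)+q/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g_u$ is concave on $[0,u]$ and on $[u,q-2]$, so for (i) and (ii) it is enough to check endpoints. We have $g_u(0)=\varphi(u)$ and $g_u(q-2)=\varphi(u+2)-2\mu\ge\varphi(u)$. If $u>u_0$, then
\[g_u(u)-\varphi(u)=(u-u_0)(q-u-u_0-1)-2u\ge0.\]
If $u\le u_0$, then $g_u(u-1)=\gamma(u)$ and $g_u(u+1)\ge\gamma(u+1)-2(u+1)\ge\gamma(u)$. This proves (i). For (ii), note that $g_0(1)\ge\gamma(1)-2$ and $g_0(q-2)=\varphi(2)-2\mu$.

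For (iii), if $i\le q/5$, then $u-i\ge u_0$, so $\varphi(u-i)\ge\varphi(u)-i$, and $\gamma(i)-i\ge q/2$. If $i>q/5$, then $\varphi(u-i)\ge\varphi(u)-\lambda(q-i)$, and $\gamma(i)-\lambda(q-i)\ge q/2$.
\end{proof}

For the rest of this section, $H$ is a $k$-critical graph. A vertex is \emph{low} if it has degree $q$. For $R\subseteq V(H)$ we write $c(R)$ and $u(R)$ for $c(H[R])$ and $u(H[R])$.

\begin{definition}
Let $R\subsetneq V(H)$ with $|R|>q$, and fix a $q$-colouring of $H[R]$. Identify each colour class to a \emph{class vertex} and make the class vertices pairwise adjacent. The resulting graph is not $q$-colourable, and any $k$-critical subgraph $W$ of it is an \emph{ear} of $R$. Let $S$ be the set of vertices of $W$ that are not class vertices. For each edge of $W$ with an end in $S$, choose one edge of $H$ that gives rise to it. The other edges of $H[R\cup S]$ with an end in $S$ are \emph{wasted}.
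\end{definition}

Note that $S\ne\emptyset$ and $v(W)<v(H)$. Also $W$ contains a class vertex, since $H$ is critical.

\begin{lemma}\label{extension}
If the ear $W$ has $j$ class vertices and wastes $\omega$ edges, then
\[c(R\cup S)\ge c(R)+c(W)+\gamma(j-1)+2+2\omega\quad\text{and}\quad u(R\cup S)\equiv u(R)+u(W)+j-1\pmod q.\]
\end{lemma}

\begin{proof}
Passing from $R$ to $R\cup S$ adds $v(W)-j$ vertices and at least $e(W)-\binom j2+\omega$ edges. Now use $\gamma(j-1)=(j-1)(\tau-j)$.
\end{proof}

Let $y$ and $z$ be non-adjacent in $H$. The graph obtained by identifying them has a $k$-critical subgraph $W_0$, which must contain the identified vertex. Let $F$ consist of $y$, $z$ and the other vertices of $W_0$. Choose one edge of $H[F]$ for each edge of $W_0$, and call the remaining $\omega_0$ edges of $H[F]$ wasted. Then
\begin{equation}\label{lift}
c(F)=c(W_0)-\tau+2\omega_0\qquad\text{and}\qquad u(F)\equiv u(W_0)-1\pmod q.
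\end{equation}
Starting from $F$, add ears $W_1,\dots,W_m$ until $V(H)$ is reached. We call $W_0,\dots,W_m$ a \emph{decomposition of $H$ at $yz$}. Let $j_l$ be the number of class vertices of $W_l$ for $l\ge1$, and let $\omega$ be the total number of wasted edges.

Every $q$-colouring of $H[F]$ gives $y$ and $z$ different colours. So for each common neighbour $x$ of $y$ and $z$, either one of $xy$ and $xz$ is wasted, or $x$ is added by an ear with $j_l\ge2$. If $x$ is low then the latter holds, because every $W_l$ has minimum degree at least $q$.

Suppose that some ear has $i+2\ge2$ class vertices. As $\gamma(i+1)+2-\tau=\gamma(i)-2i$, Lemma \ref{extension} and \eqref{lift} give
\begin{equation}\label{M}
c(H)\ge M+\gamma(i)-2i,\quad\text{where}\quad M:=\sum_{l=0}^mc(W_l)+{\sum_l}'\big(\gamma(j_l-1)+2\big)+2\omega
\end{equation}
and $\sum'$ runs over the other ears. Moreover,
\[\sum_{l=0}^mu(W_l)+{\sum_l}'(j_l-1)\equiv u(H)-i\pmod q.\]
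Together with Observation \ref{phi}, this yields the following.

\begin{obs}\label{tight}
Suppose that some ear has $i+2\ge2$ class vertices and that every $W_l$ satisfies Theorem \ref{technical}. Then $c(H)\ge g_{u(H)}(i)$. If in addition $i=u(H)$ and $M<q-3$, then every $u(W_l)$ is $0$ and every other ear has one class vertex. In that case, counting vertices gives $\sum_{l=0}^mb(W_l)=b(H)$.
\end{obs}

Decompositions also let us count low vertices.

\begin{lemma}\label{lowcount}
Suppose that for $0\le l\le m$, every clique of $W_l$ has at most $t_l$ vertices that are not low in $W_l$. Then every clique of $H$ has at most $\sum_{l\ge0}t_l+\sum_{l\ge1}j_l+2\omega+2$ vertices that are not low in $H$.
\end{lemma}

\begin{proof}
From the clique, discard $y$, $z$, the ends of wasted edges, and every vertex joined by an unwasted edge to a vertex added by a later ear. A clique has at most one vertex in each colour class, so the ear $W_l$ accounts for at most $j_l$ vertices of the last kind. Each remaining vertex has the same degree in $H$ as in the graph $W_l$ that introduced it. The remaining vertices introduced by $W_l$ form a clique of $W_l$.
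\end{proof}

\section{Properties of a minimum counterexample}\label{minsection}

From now on, $G$ is a counterexample to Theorem \ref{technical} with $n:=v(G)$ minimum and, subject to that, $e(G)$ minimum. Put $u:=u(G)$ and $b:=b(G)$. By Theorem \ref{ky} we have $u\ge1$; in particular $G$ contains no $K_k$.

The \emph{deficit} of a set $R$ is $\df(R):=\varphi(u(R))-c(R)$. Thus $\df(V(G))>0$. Lemma \ref{extension}, Observation \ref{phi} and the minimality of $G$ give the following.

\begin{obs}\label{deficit}
Adding an ear to a set lowers its deficit by at least $2$. Hence $\df(R)>0$ for every $R\subseteq V(G)$ with $|R|>q$.
\end{obs}

The \emph{excess} of a vertex is $\exc(v):=\deg(v)-q$. A vertex is \emph{high} if its excess is at least $q/100$, and \emph{ordinary} otherwise. Let $U$ be the set of high vertices. We have
\begin{equation}\label{excess}
\sum_{v}(\exc(v)+1)\le c(G)+2n\le4\eps q^2.
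\end{equation}
Consequently $|U|\le400\eps q$ and $\sum_{v\in U}\deg(v)\le404\eps q^2$.

\begin{lemma}\label{twins}
Two ordinary vertices with at least $0.9q$ common neighbours are adjacent.
\end{lemma}

\begin{proof}
Suppose that $y$ and $z$ are not adjacent, and take $W_0$ and $F$ as in \eqref{lift}. At most $0.22q$ vertices are adjacent to exactly one of $y$ and $z$. The identified vertex has degree at least $q$ in $W_0$, so $F$ contains at least $0.75q$ common neighbours of $y$ and $z$. Each of them is incident with a wasted edge to $y$ or $z$. Hence
\[c(F)\ge\varphi(u(F)+1)-\tau+1.5q\ge\varphi(u(F)),\]
contrary to Observation \ref{deficit}.
\end{proof}

A \emph{block} is a maximal clique of $G-U$ with at least $0.98q$ vertices.

\begin{lemma}\label{blocks}
The blocks partition $V(G)\setminus U$.
\end{lemma}

\begin{proof}
Let $x$ be ordinary, and fix a $q$-colouring of $G-x$. Every colour appears on $N(x)$. Let $Y$ be the set of neighbours of $x$ whose colour appears only once on $N(x)$. Then $|Y|\ge q-\exc(x)>0.99q$.

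We bound the number of non-adjacent pairs in $Y$. Let $y,y'\in Y$ be non-adjacent, with colours $\alpha$ and $\beta$. They are joined by a path coloured with $\alpha$ and $\beta$, as otherwise a Kempe change frees a colour for $x$. If $y$ has two neighbours of colour $\beta$, charge the pair to $(y,\beta)$. Otherwise the unique such neighbour $z$ is an inner vertex of the path, so it has two neighbours of colour $\alpha$; charge the pair to $(z,\alpha)$.

In both cases the charged vertex sees every colour other than its own. If $y$ did not, we could recolour $y$ and give $\alpha$ to $x$. If $z$ did not, we could recolour $z$, then give $\beta$ to $y$ and $\alpha$ to $x$. A vertex $v$ that sees $q-1$ colours sees at most $\exc(v)+1$ of them more than once. The charged vertex and colour determine $\{y,y'\}$. So by \eqref{excess}, the set $Y$ contains at most $4\eps q^2$ non-adjacent pairs.

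Remove from $Y$ the high vertices, and the at most $800\eps q$ vertices with $q/100$ or more non-neighbours in $Y$. At least $0.98q$ vertices remain, and any two of them have $0.9q$ common neighbours. By Lemma \ref{twins} they form a clique, so $x$ lies in a block.

If two blocks share a vertex $v$, then both lie in $N[v]$, so they share at least $0.9q$ vertices. By Lemma \ref{twins} their union is a clique, and so they are equal.
\end{proof}

Let $N$ be the number of blocks. Then $1\le N\le2\eps q$. Each block has at most $q$ vertices, and each ordinary vertex has at most $0.04q$ neighbours outside its block.

Suppose that $\Phi\supseteq U$ and that $G[\Phi]$ is $q$-coloured. A colour is \emph{heavy} for a block $K$ if more than $3q/4$ vertices of $K$ have a neighbour of that colour in $\Phi\setminus K$. A colour is \emph{free} for $K$ if it is not heavy for $K$ and is not used on $K\cap\Phi$.

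\begin{lemma}\label{abz}
If $|\Phi|\le q/1000$, then some block $K$ has fewer than $|K\setminus\Phi|$ free colours.
\end{lemma}

\begin{proof}
Suppose not. Extend the colouring properly to as many vertices as possible, using on each $K\setminus\Phi$ only colours that are free for $K$. Some vertex $x$ remains uncoloured, and some colour $\alpha$ is free for its block and unused on that block.

Let $v$ be $x$, or a vertex outside $\Phi$ with colour $\alpha$, and let $K$ be its block. Call $w\in K\setminus\Phi$ \emph{suitable for $v$} if $w$ has no neighbour of colour $\alpha$ in $\Phi$, and the colour of $w$, if it has one, appears on no neighbour of $v$ outside $K$. At least $(0.98-0.001-0.75-0.04)q\ge0.18q$ vertices are suitable for $v$. To \emph{exchange} two vertices means to swap their colours, where being uncoloured counts as a colour. After exchanging $x$ with a suitable vertex and renaming, we may assume that $x$ has no neighbour of colour $\alpha$ in $\Phi$.

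Let $v_1,\dots,v_r$ be the vertices outside $\Phi$ with colour $\alpha$. They lie in distinct blocks, none of which contains $x$. Each $v_i$ has at least $0.14q$ suitable vertices that are not adjacent to $x$. Apply Theorem \ref{haxell} to the edges between different blocks, with $\Delta=0.04q$. It gives pairwise non-adjacent vertices $w_1,\dots,w_r$, with each $w_i$ suitable for $v_i$ and not adjacent to $x$.

Exchange $v_i$ with $w_i$ for every $i$, and give $\alpha$ to $x$. The new colouring is proper, by the choice of the $w_i$ and because the $v_i$ are pairwise non-adjacent. It uses only free colours and colours one more vertex, a contradiction.
\end{proof}

For a block $K$, put $j(K):=q+1-|K|\ge1$. A vertex $v\in K$ has exactly $\exc(v)+j(K)$ neighbours outside $K$.

\begin{lemma}\label{residue}
We have $-q/10\le n-1-Nq\le|U|$.
\end{lemma}

\begin{proof}
Put $J:=\sum_Kj(K)$. Then $n-1-Nq=|U|-1+N-J$ and $1\le N\le J$. So it is enough to show that $J\le q/10$. Say that an edge $wv$ \emph{points to} a block $K$ if $w\in K$, $v\notin K$, and $v$ has at least $2j(K)$ neighbours in $K$.

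We claim that at least $0.7j(K)q$ edges point to $K$. Fix $x\in K$ and a $q$-colouring of $G-x$. Start with $\Phi=U$. While some vertex outside $\Phi$ has a colour that is heavy for its own block, add it to $\Phi$. The added vertices give distinct pairs consisting of a block and a heavy colour. So after $r$ additions we have $\frac34qr\le404\eps q^2+0.04qr$. Thus $r\le600\eps q$ and $|\Phi|\le q/1000$.

When the process stops, for every block $K'\ne K$ the vertices of $K'\setminus\Phi$ carry distinct free colours. By Lemma \ref{abz}, the block $K$ has fewer than $|K\setminus\Phi|$ free colours, and hence at least $j(K)$ heavy colours. So at least $0.75j(K)q$ edges join $K$ to $\Phi\setminus K$. At most $2j(K)|\Phi|$ of them fail to point to $K$, which proves the claim.

Put $X:=\sum_v\exc(v)$. At most $101X$ edges have a high end, and at most $(Jq+X)/2$ edges join two different blocks. Suppose that an edge points to two blocks $K$ and $K'$, where $j(K)\ge j(K')$. Its end $v\in K'$ satisfies $\exc(v)+j(K')\ge2j(K')$, so $v$ has at most $2\exc(v)$ neighbours outside $K'$. Hence at most $2X$ edges point to two blocks. Summing the claim over all blocks gives
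\[0.7Jq\le101X+\frac{Jq+X}2+2X.\]
By \eqref{excess}, it follows that $J\le2080\eps q\le q/10$.
\end{proof}

We next show that when $u$ is small, most vertices of each block are low. We begin with graphs that nearly attain Theorem \ref{ky}.

\begin{lemma}\label{nearore}
Let $H$ be $k$-critical with $v(H)<n$, $u(H)=0$ and $c(H)\le2u_0$. Then every clique of $H$ has at most $4(b(H)-1)+c(H)$ vertices that are not low.
\end{lemma}

\begin{proof}
We use induction on $v(H)$. The statement holds for $K_k$, so assume $H\ne K_k$. As $c(H)\le2u_0$, the average degree of $H$ is less than $q+1$, so $H$ has a low vertex. This vertex has two non-adjacent neighbours $y$ and $z$.

Take a decomposition at $yz$. Some ear has $i+2\ge2$ class vertices. By Observation \ref{tight} and Lemma \ref{arith}(ii), we have $i=0$. So $M\le c(H)$ by \eqref{M}, and the second half of Observation \ref{tight} applies. In particular the induction hypothesis applies to every $W_l$. We have
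\[\sum_{l\ge0}(b(W_l)-1)=b(H)-1-m\qquad\text{and}\qquad\sum_{l\ge1}j_l=m+1.\]
By Lemma \ref{lowcount}, a clique has at most $4(b(H)-1-m)+M+m+3$ vertices that are not low. As $m\ge1$, the lemma follows.
\end{proof}

\begin{lemma}\label{manylow}
If $u\le q/4$, then every block contains at least $0.8q$ low vertices.
\end{lemma}

\begin{proof}
Apply Lemma \ref{abz} with $\Phi=U$, giving the high vertices distinct colours. We obtain a block $K$ such that more than $q-|K|$ high vertices each have more than $3q/4$ neighbours in $K$. These vertices together with $K$ do not form a clique. So two of them, or one of them and a vertex of $K$, form a non-adjacent pair $y,z$. In either case $y$ and $z$ have at least $(q+1)/2$ common neighbours.

Take a decomposition of $G$ at $yz$. If every ear has one class vertex, or if there are no ears, then $\omega\ge(q+1)/2$. Lemma \ref{extension} and \eqref{lift} then give
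\[c(G)\ge\varphi(u+1)-\tau+q+1\ge\varphi(u),\]
a contradiction. So some ear has $i+2\ge2$ class vertices.

By Observation \ref{tight} and Lemma \ref{arith}(i), we have $i=u\le u_0$. Then $M<2u$ by \eqref{M}, so the second half of Observation \ref{tight} applies, and Lemma \ref{nearore} applies to every $W_l$. Here $\sum_{l\ge1}j_l=m+u+1$. By Lemma \ref{lowcount}, each block has at most
\[4(b-1-m)+2u+(m+u+1)+2\le4b+3u\le q/10\]
vertices that are not low.
\end{proof}

\section{Discharging}\label{dischargingsection}

The first aim of this section is to show that $u\le q/4$. For the larger residues there is a strong gap lemma.

\begin{lemma}\label{gap}
If $u>q/4$, then $\df(R)>q/4$ for every $R\subsetneq V(G)$ with $|R|>q$.
\end{lemma}

\begin{proof}
Choose such a set $R$ with $d:=\df(R)$ minimum, and suppose that $d\le q/4$. Let $t\ge0$ be the largest integer with $2t<d$. Adding at most $t$ edges to $G[R]$ leaves a $q$-colourable graph, because the vertex set of a $k$-critical subgraph would have deficit at most $2t$ in $G$.

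Since $k$-critical graphs are $q$-edge-connected \cite{Dirac53}, at least $q\ge2t$ edges leave $R$. Call their ends in $R$ \emph{boundary vertices}. We add at most $t$ edges to $G[R]$ as follows.
\begin{itemize}
\item If some boundary vertex meets all but fewer than $t$ of the leaving edges, we join it to every other boundary vertex.
\item Otherwise there are $t$ disjoint pairs of leaving edges, each pair having two distinct ends in $R$. We join the two ends of each pair.
\end{itemize}
Take a $q$-colouring of the enlarged graph. In both cases, any colour class containing two boundary vertices misses at least $t$ of the leaving edges.

Let $W$ be an ear of $R$ for this colouring, with $j$ class vertices. By Observation \ref{deficit} and the choice of $R$, this ear adds all of $V(G)\setminus R$. If $j\ge2$, then Lemmas \ref{extension} and \ref{arith}(iii) give
\[c(G)\ge\varphi(u-(j-1))+\gamma(j-1)-d\ge\varphi(u).\]
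If $j=1$, then the class in $W$ contains two boundary vertices, as otherwise $W$ is isomorphic to a proper subgraph of $G$. So at least $t$ edges are wasted, and $c(G)\ge\varphi(u)-d+2+2t\ge\varphi(u)$. Both cases are contradictions.
\end{proof}

\begin{lemma}\label{clusters}
Suppose that $u>q/4$. Let $K$ be a block and let $B$ be the set of its low vertices. If $|B|\ge2$, then either
\begin{enumerate}[(i)]
\item $|K\setminus B|\ge0.97q$, and every vertex of $K\setminus B$ has excess at least $|B|$; or
\item $B=K$, and every vertex of $K$ has at least $\sqrt q/2$ high neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that all vertices of $B$ have the same closed neighbourhood. Suppose that $x,x'\in B$ and $v\in N(x')\setminus N[x]$. In $G-x-x'$, join $v$ to every vertex of $N(x)\setminus N[x']$. This adds at most $0.04q$ edges. The vertex set of a $k$-critical subgraph would therefore have deficit at most $0.08q$ in $G$, so by Lemma \ref{gap} the new graph has a $q$-colouring. If the colour of $v$ is missing from $N(x)-x'$, give it to $x$. Otherwise it appears on a common neighbour of $x$ and $x'$, and we give $x$ any available colour. In both cases $x'$ sees a colour twice and can be coloured, a contradiction.

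Fix $x\in B$, and suppose that some $y\in K\setminus B$ has $\exc(y)<|B|$. Form $G'$ from $G-y$ by adding a vertex $x'$ adjacent to every vertex of $N[x]-y$. Then $v(G')=n$ and $e(G')<e(G)$. Suppose $G'$ has a $q$-colouring. As $y$ has at most $q-1$ neighbours outside $B$, we can colour $y$ differently from them. We can then recolour $B$, avoiding the colour of $y$, from the $|B|+1$ colours used on $B\cup\{x'\}$. This colours $G$, which is impossible.

So $G'$ has a $k$-critical subgraph $W$, and $x'\in V(W)$. By the choice of $G$, we have $v(W)<n$. At most $0.04q$ neighbours of $x'$ are not adjacent to $y$. Hence replacing $x'$ by $y$ in $V(W)$ gives a proper subset of $V(G)$ with deficit at most $0.08q$, contrary to Lemma \ref{gap}.

Thus every vertex of $K\setminus B$ has excess at least $|B|$. If there is such a vertex, then $|B|<q/100$ and (i) holds. Otherwise $B=K$. Then every vertex of $T:=N[x]\setminus K$ is adjacent to all of $K$, and so is high by the maximality of $K$. The deficit of $N[x]$ is twice its number of non-adjacent pairs, which is at most $|T|^2$ in total. By Lemma \ref{gap}, $|T|\ge\sqrt q/2$, and (ii) holds.
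\end{proof}

\begin{lemma}\label{small}
We have $u\le q/4$.
\end{lemma}

\begin{proof}
Suppose not. Give each vertex $v$ the initial charge $\deg(v)-k$, and apply the following rules.
\begin{enumerate}
\item Each high vertex sends $\frac1{400}$ to each of its neighbours.
\item In a block $K$ as in Lemma \ref{clusters}(i), each vertex of $K\setminus B$ sends $\frac14$ to each vertex of $B$.
\end{enumerate}
A high vertex $v$ starts with at least $\deg(v)/200$, so it ends with at least $q/400$. An ordinary vertex that is not low ends with non-negative charge, since $|B|-1\ge|B|/4$ in the second rule. A low vertex starts with $-1$. Unless it is the only low vertex in its block, it receives at least $\min\{0.97q/4,\sqrt q/800\}\ge1$ by Lemma \ref{clusters}. Therefore
\[c(G)=\sum_v(\deg(v)-k)+\tau-2+\frac{2n}q\ge\frac{|U|q}{400}-N+\tau-2\ge\frac{|U|q}{400}.\]
On the other hand, $n-1-Nq\equiv-u\pmod q$. As $u>q/4$, Lemma \ref{residue} forces $q-u\le|U|$. By concavity, $\varphi(u)\le\lambda(q-u)\le3\eps q|U|\le c(G)$, a contradiction.
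\end{proof}

It remains to turn $G$ into a critical system.

\begin{proof}[Proof of Theorem \ref{technical}]
Let $G$ be a minimum counterexample as above, with blocks $K_1,\dots,K_N$. By Lemmas \ref{small} and \ref{manylow}, each block has at least $0.8q$ low vertices. By Theorem \ref{haxell}, we can choose pairwise non-adjacent low vertices $x_i\in K_i$. Let $A_i:=N[x_i]$, so that $|A_i|=k$.

We claim that the system $(G,\{A_1,\dots,A_N\})$ has no colouring. Suppose it has one. Then each $x_i$ has two neighbours of the same colour. Let $Z$ consist of one such pair for each $i$, together with $U$. No $x_i$ lies in $Z$, and $|Z|\le400\eps q+2N\le q/10$. Keep the colours on $Z$ and uncolour all other vertices. We now extend greedily, using $q$ colours in all, in three steps.
\begin{enumerate}
\item Colour the remaining vertices that are not low. Each has degree less than $1.01q$, and has at least $0.7q$ uncoloured low neighbours in its block.
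\item Colour the remaining low vertices other than $x_1,\dots,x_N$. Each has degree $q$ and an uncoloured neighbour $x_i$.
\item Colour $x_1,\dots,x_N$. Each has degree $q$ and sees some colour twice.
\end{enumerate}
This gives a $q$-colouring of $G$, which proves the claim.

Let $\cS$ be a critical part of this system, with $N'\le N$ sets. No set of $k$ vertices is rainbow in a $q$-colouring, so the graph of $\cS$ is not $q$-colourable. It is therefore all of $G$. Hence
\[0\le\nu(\cS)=N'q-(n-1)=(N'-b)q+u,\]
and so $N'\ge b$. Lemma \ref{residue} gives $Nq\le n-1+q/10<(b+1)q$, and so $N\le b$. Thus $N'=b$ and $\nu(\cS)=u$. By Theorem \ref{systems},
\[e(G)\ge b\left(\binom k2-1\right)+1-\binom{u+1}2.\]
This says that $c(G)\ge\gamma(u)\ge\varphi(u)$, so $G$ is not a counterexample.
\end{proof}

\end{document}
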